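\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Connectedness at infinity]{A short proof of the Li--Wang theorem on the ends of K\"ahler manifolds with maximal bottom spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wang proved that a complete K\"ahler manifold of dimension $m\ge2$, with bisectional curvature at least $-1$ and $\lambda_1=m^2$, has one end unless it is a cylinder $\mathbb R\times N$ over a compact manifold with an explicit metric. If such a cylinder has bounded curvature, it is covered by complex hyperbolic space. We give a short, self-contained proof. Estimates for the growth and decay of volume are replaced by the sharpness of the one-dimensional Hardy inequality, and the computation of the curvature tensor is replaced by the second Bianchi identity.
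\end{abstract}

\maketitle

\noindent\textbf{Table of Contents}

\noindent
\S0 Introduction\\
\S1 K\"ahler manifolds with $\lambda_1=m^2$\\
\S2 Finite Volume Ends\\
\S3 Infinite Volume Ends

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to simplify the proof of a rigidity theorem of Li and Wang. Let $M^m$ be a complete connected K\"ahler manifold of complex dimension $m$, and let $\lambda_1(M)$ be the bottom of the $L^2$-spectrum of its Laplacian. Following \cite{LW2}, we write $BK_M\ge-1$ if
\[
R_{i\bar ij\bar j}\ge-(1+\delta_{ij})
\]
in every unitary frame. The normalization is such that equality holds on the complex hyperbolic space $\mathbb{CH}^m$ of holomorphic sectional curvature $-4$. Li and Wang showed in \cite{LW2} that this condition forces $\lambda_1(M)\le m^2$. In \cite{LW3} they treated the case of equality.

\begin{thmA}[Li--Wang]
Let $M^m$ be a complete K\"ahler manifold with $m\ge2$, $BK_M\ge-1$ and $\lambda_1(M)=m^2$. Then either
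\begin{enumerate}
\item $M$ has one end; or
\item $M$ is diffeomorphic to $\mathbb R\times N$ with $N$ compact. In this case, if the curvature of $M$ is bounded, then $M$ is covered by $\mathbb{CH}^m$.
\end{enumerate}
\end{thmA}

The proof in \cite{LW3} rests on four results of \cite{LW2}: a Laplacian comparison theorem, a sharp bound for volume growth, a sharp bound for the volume decay of a parabolic end, and the uniqueness of the nonparabolic end. Together they show that a Busemann function has constant Laplacian. The metric is then found from Jacobi fields, and the curvature tensor is computed component by component with moving frames. A second proof is due to Munteanu \cite{M}, who needs only a lower bound on the Ricci curvature. It uses a long sequence of integral estimates for a harmonic function, together with the decay estimates of \cite{LW1}. See \cite{CC} for a recent survey. We keep the hypothesis of Li and Wang, and we do not recover Munteanu's extension.

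We also keep their idea of studying the Busemann function of an end of finite volume. Both volume estimates, however, turn out to be unnecessary. They are replaced by the following statement, which involves no curvature assumption and no rate of growth or decay.

\begin{thmB}
Let $M$ be a complete Riemannian manifold with $\lambda_1(M)\ge a^2$, where $a>0$. Let $b$ be a Lipschitz function with $|\n b|=1$ almost everywhere and
\[
0<\Vol\{b<t\}<\infty\qquad\text{for all }t\in\mathbb R.
\]
If $\Delta b\le2a$ in the sense of distributions, then $b$ is smooth and $\Delta b=2a$.
\end{thmB}

The idea is to use $v(x)=\Vol\{b<b(x)\}$ as the variable in place of $b$. The hypothesis gives $|\n v|\le2av$, and every function of $v$ can be integrated exactly. The Poincar\'e inequality on $M$ then implies Hardy's inequality on the half line with its best constant, so there is no room for any loss in $|\n v|\le 2av$.

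The end of finite volume is supplied by the next result, which applies because $m^2>m+1$ for $m\ge2$.

\begin{thmC}
Let $M^m$ be a complete K\"ahler manifold with $\Ric_M\ge-2(m+1)$ and $\lambda_1(M)>m+1$. Then for every compact set $K$, at most one component of $M\setminus K$ has infinite volume.
\end{thmC}

Theorem C is not new: Theorem B of \cite{LW3} has the better constant $\frac{m+1}2$. We include the weaker form because it follows from the Riesz representation theorem and two integrations by parts, with no theory of parabolic ends. The method goes back to Li--Tam \cite{LT} and Li--Wang \cite{LW1}, and the pluriharmonicity used in it to Li \cite{L} and Gromov \cite{Gr}.

Some other ingredients are also borrowed. Lemma \ref{riccati} is a form of the comparison theorem of \cite{LW2}, and the determination of the Hessian follows \cite{LW3}; see also \cite[\S7]{CS}. Taking volume as the variable is a classical device in the theory of Sobolev inequalities \cite{Ma}, and our test functions are the usual near-extremals for Hardy's inequality \cite{HLP}. The steps that we have not found in earlier proofs are Theorem B and the treatment of bounded curvature by the equation \eqref{transport}.

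In \S1 we state Theorem A in its detailed form and deduce it from Theorems B and C. These are proved in \S2 and \S3, independently of \S1 and of each other. Only textbook facts are used without proof.

Throughout, $\|\cdot\|$ is the $L^2$-norm, and $\zeta_R=\min\{1,(2-d(o,\cdot)/R)_+\}$ for a fixed point $o$. These cut-off functions have compact support, increase to $1$ as $R\to\infty$, and satisfy $|\n\zeta_R|\le1/R$. They show that the Poincar\'e inequality
\begin{equation}\label{poincare}
\lambda_1(M)\,\|\phi\|^2\le\|\n\phi\|^2
\end{equation}
holds for every $\phi$ in the Sobolev space $H^1(M)$. In particular, $M$ has infinite volume when $\lambda_1(M)>0$.

\section{K\"ahler manifolds with $\lambda_1=m^2$}

We prove the following more precise version of Theorem A. After rescaling the metric, it is Theorem 1.1 of \cite{LW3}, where the hypotheses are written as $\lambda_1(M)>0$ and $BK_M\ge-\lambda_1(M)/m^2$.

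\begin{theorem}\label{main}
Let $(M^m,g,J)$ be a complete K\"ahler manifold with $m\ge2$, $BK_M\ge-1$ and $\lambda_1(M)\ge m^2$. Then either
\begin{enumerate}
\item $M$ has one end; or
\item $M$ is isometric to $\mathbb R\times N$, where $N$ is compact and
\begin{equation}\label{metric}
g=dt^2+e^{-4t}\,\omega_2^2+e^{-2t}\sum_{\alpha=3}^{2m}\omega_\alpha^2 .
\end{equation}
Here $\{\omega_2,\dots,\omega_{2m}\}$ is an orthonormal coframe of $N$, and $J\partial_t$ is the unit vector dual to $e^{-2t}\omega_2$.
\end{enumerate}
If in case $(2)$ the curvature of $M$ is bounded, then $M$ is isometrically covered by $\mathbb{CH}^m$ and $N$ is a compact quotient of the Heisenberg group.
\end{theorem}

As usual the coframe is local, while $\omega_2$ and $\sum_{\alpha\ge3}\omega_\alpha^2$ are globally defined.

We use the convention $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. In terms of sectional curvature, $BK_M\ge-1$ says that $\sec(X,JX)\ge-4$ and $\sec(X,Y)+\sec(X,JY)\ge-2$ for unit vectors $X,Y$ with $Y\perp X,JX$. Hence, if $e_3,\dots,e_{2m}$ is an orthonormal basis of $\{X,JX\}^\perp$, then
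\begin{equation}\label{curv}
\sec(X,JX)\ge-4,\qquad\sum_{\alpha=3}^{2m}\sec(X,e_\alpha)\ge-(2m-2).
\end{equation}
In particular $\Ric_M\ge-2(m+1)$.

Suppose that $\rho$ is a smooth function on an open subset of $M$ with $|\n\rho|=1$. Put $\xi=\n\rho$ and $SX=\n_X\xi$. Then $S$ is symmetric, $S\xi=0$, and differentiating this last identity gives the Riccati equation
\begin{equation}\label{ric}
\n_\xi S+S^2+R(\cdot,\xi)\xi=0 .
\end{equation}
With $e_3,\dots,e_{2m}$ an orthonormal basis of $\{\xi,J\xi\}^\perp$, we have $\Delta\rho=p+q$, where
\[
p=\la SJ\xi,J\xi\ra,\qquad q=\sum_{\alpha=3}^{2m}\la Se_\alpha,e_\alpha\ra .
\]

\begin{lemma}\label{riccati}
Assume that $BK_M\ge-1$ and that the integral curve of $\xi$ passing through $x$ at time $0$ is defined on $(-r,0]$, where $0<r\le\infty$. Then
\[
p(x)\le2\coth r,\qquad q(x)\le(2m-2)\coth r,
\]
with $\coth\infty=1$.
\end{lemma}

\begin{proof}
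The fields $\xi$ and $J\xi$ are parallel along the curve, so the $e_\alpha$ may be taken parallel too. By \eqref{ric}, \eqref{curv} and the Cauchy--Schwarz inequality,
\[
p'\le4-p^2,\qquad q'\le(2m-2)-\frac{q^2}{2m-2}.
\]
Let $z$ be either $p/2$ or $q/(2m-2)$. Wherever $z>1$ we have $z'\le1-z^2<0$. So if $z(0)>1$, then $z>1$ on all of $(-r,0]$, and the positive function $\operatorname{arccoth}z$ has derivative at least $1$ there. This forces $r<\infty$ and $\operatorname{arccoth}z(0)\ge r$. In every case $z(0)\le\coth r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\lambda_1(M)>0$, the manifold is noncompact. Assume that it has more than one end, so that $M\setminus K$ has at least two unbounded components for some compact set $K$. By Theorem C one of them, say $E$, has finite volume.

\smallskip
\emph{The Busemann function.} Choose a ray $\gamma$ with $\gamma(s)\in E$ for all large $s$, and let
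\[
b(x)=\lim_{s\to\infty}\big(d(x,\gamma(s))-s\big).
\]
The limit is monotone decreasing and locally uniform, and $b$ is $1$-Lipschitz. We check the hypotheses of Theorem B with $a=m$.

The minimizing segments from a point $x$ to $\gamma(s)$ subconverge to a ray from $x$ along which $b$ decreases at unit speed. Hence $|\n b|=1$ almost everywhere. If $x\notin E$, then for large $s$ these segments meet $K$, and therefore
\[
b(x)\ge d(x,K)+\min_Kb .
\]
So $\{b<t\}$ is contained in the union of $E$ and a bounded set, and it has finite volume. Its volume is positive because $b(\gamma(s))=-s$.

Let $r=d(\cdot,y)$ for a point $y\in M$. Lemma \ref{riccati} gives $\Delta r\le2m\coth r$ away from $y$ and its cut locus. The inequality persists on $M\setminus\{y\}$ in the sense of distributions. Indeed, let $A$ be the area element in polar coordinates, so that $\partial_rA=A\Delta r$. For $0\le\zeta\in C_c^\infty(M\setminus\{y\})$, along a radial geodesic with cut distance $c$,
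\[
-\int_0^c(\partial_r\zeta)A\,dr\le\int_0^c\zeta\,\partial_rA\,dr\le2m\int_0^c\zeta\,(\coth r)A\,dr,
\]
and it remains to integrate over all directions. Taking $y=\gamma(s)$ and letting $s\to\infty$, we obtain $\Delta b\le2m$.

Theorem B now shows that $b$ is smooth, with
\[
|\n b|=1,\qquad\Delta b=2m .
\]

\smallskip
\emph{The Hessian.} From now on $\xi$, $S$, $p$, $q$ refer to $\rho=b$. The flow of the unit field $\xi$ is complete, so Lemma \ref{riccati} with $r=\infty$ gives $p\le2$ and $q\le2m-2$. Since $p+q=2m$, both are equalities. The trace of \eqref{ric} gives $|S|^2=-\Ric_M(\xi,\xi)\le2m+2$. Let $S_0$ be the endomorphism equal to $0$ on $\xi$, to $2$ on $J\xi$, and to $1$ on $\{\xi,J\xi\}^\perp$. Then $|S_0|^2=2m+2$ and $\la S,S_0\ra=2p+q=2m+2$, so $|S-S_0|^2\le0$. Thus
\begin{equation}\label{hess}
SX=\n_X\xi=X-\la X,\xi\ra\xi+\la X,J\xi\ra J\xi .
\end{equation}

\smallskip
\emph{The metric.} Let $N=\{b=0\}$. The flow of $-\xi$ identifies $M$ with $\mathbb R\times N$, with $t=-b$ and $\partial_t=-\xi$. The manifold $N$ is connected. It is also compact, for otherwise the complement of $[-k,k]\times C$ would be connected for every $k>0$ and every compact $C\subset N$, and $M$ would have one end.

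Let $\theta=\la J\partial_t,\cdot\ra$ and write $g=dt^2+\theta^2+h$. Since $\n_\xi\theta=0$, equation \eqref{hess} gives the Lie derivatives
\[
\mathcal L_\xi\theta=\theta\circ S=2\theta,\qquad\mathcal L_\xi g=2\la S\cdot,\cdot\ra=4\theta^2+2h .
\]
It follows that $\mathcal L_\xi h=2h$. Both $\theta$ and $h$ annihilate $\partial_t$, so $\theta=e^{-2t}\theta|_N$ and $h=e^{-2t}h|_N$. This is \eqref{metric}, with $\omega_2=\theta|_N$ and $\sum_{\alpha\ge3}\omega_\alpha^2=h|_N$.

\smallskip
\emph{Bounded curvature.} Consider the parallel tensor
\[
R_0(X,Y)Z=\la X,Z\ra Y-\la Y,Z\ra X+\la JX,Z\ra JY-\la JY,Z\ra JX+2\la JX,Y\ra JZ,
\]
which is the K\"ahler curvature tensor of constant holomorphic sectional curvature $-4$. Put $T=R-R_0$. Differentiating \eqref{hess} gives
\[
(\n_XS)Y=-\la SX,Y\ra\xi-\la Y,\xi\ra SX+\la JSX,Y\ra J\xi+\la Y,J\xi\ra JSX .
\]
Antisymmetrizing in $X,Y$ and substituting \eqref{hess} once more, we find
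\[
R(X,Y)\xi=(\n_XS)Y-(\n_YS)X=R_0(X,Y)\xi .
\]
So $T(X,Y)$ annihilates $\xi$, and it annihilates $J\xi$ because it commutes with $J$. By the symmetry in pairs, $T(\xi,\cdot)=T(J\xi,\cdot)=0$. In view of \eqref{hess}, this implies $T(SX,Y)=T(X,Y)$. Differentiating $T(Y,\xi)=0$ now yields
\[
(\n_XT)(Y,\xi)=-T(Y,SX)=T(X,Y).
\]
Since $R_0$ is parallel, $T$ satisfies the second Bianchi identity, and hence
\begin{equation}\label{transport}
(\n_\xi T)(X,Y)=-(\n_XT)(Y,\xi)+(\n_YT)(X,\xi)=-2\,T(X,Y).
\end{equation}
Consequently $|T|(t,x)=e^{2t}\,|T|(0,x)$ on $\mathbb R\times N$. If the curvature of $M$ is bounded, letting $t\to\infty$ gives $T=0$. A complete simply connected K\"ahler manifold of constant holomorphic sectional curvature $-4$ is $\mathbb{CH}^m$ \cite[Chapter IX, \S7]{KN}. So the universal cover $\mathbb R\times\tilde N$ of $M$ is $\mathbb{CH}^m$.

Finally, fix $x_0\in\tilde N$. By \eqref{metric}, for each $x\in\tilde N$ the distance from $(s,x)$ to $(s,x_0)$ tends to $0$ as $s\to\infty$, while $d((t,x),(s,x))=|s-t|$. Therefore
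\[
\lim_{s\to\infty}\big(d((t,x),(s,x_0))-s\big)=-t .
\]
Thus $-t$ is a Busemann function of $\mathbb{CH}^m$, and $\tilde N$ is a horosphere. A horosphere of $\mathbb{CH}^m$ is the Heisenberg group of dimension $2m-1$ with a left invariant metric \cite[Chapter 4]{Go}. The compact manifold $N$ is its quotient by the isometric action of $\pi_1(N)$.
\end{proof}

\section{Finite Volume Ends}

This section contains the main step of the argument. No K\"ahler structure is involved.

\begin{proof}[Proof of Theorem B]
The distribution $\mu=2a-\Delta b$ is nonnegative, so it is a Radon measure, and
\begin{equation}\label{weak}
\int_M\zeta\,d\mu=\int_M\big(2a\zeta+\la\n\zeta,\n b\ra\big)
\end{equation}
for all compactly supported Lipschitz functions $\zeta$. We must show that $\mu=0$. Define the nondecreasing functions
\[
V(t)=\Vol\{b<t\},\qquad D(t)=\mu\{b<t\}.
\]
Every level set of $b$ has volume zero, because $\n b$ vanishes almost everywhere on it.

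Given $t_1<t_2$, let $F(t)=\min\{t_2-t_1,(t_2-t)_+\}$. Thus $F(b)$ is the integral over $\tau\in(t_1,t_2)$ of the characteristic function of $\{b<\tau\}$. Apply \eqref{weak} to $\zeta=\zeta_RF(b)$. The term containing $\n\zeta_R$ is at most $(t_2-t_1)V(t_2)/R$ in absolute value. Letting $R\to\infty$, we obtain
\[
\int_{t_1}^{t_2}D=2a\int_{t_1}^{t_2}V-\big(V(t_2)-V(t_1)\big).
\]
Hence $D$ is finite, $V$ is locally Lipschitz, and $V'=2aV-D$ outside the countable set where $D$ jumps. The function $v=V(b)$ is therefore positive and locally Lipschitz on $M$, and
\begin{equation}\label{gradv}
|\n v|=2av-D(b)\le2av\qquad\text{almost everywhere.}
\end{equation}

The continuous function $V$ tends to $0$ at $-\infty$, and it tends to $\infty$ at $+\infty$ because $M$ has infinite volume. So $\Vol\{v<s\}=s$ for all $s>0$. In other words,
\begin{equation}\label{push}
\int_M\Psi(v)=\int_0^\infty\Psi(s)\,ds
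\end{equation}
for every nonnegative Borel function $\Psi$.

For $0<\epsilon<\frac12$, let $G(s)=s^{-\frac12+\epsilon}$ when $s\le1$ and $G(s)=s^{-\frac12-\epsilon}$ when $s\ge1$. By \eqref{push},
\[
\int_MG(v)^2=\frac1\epsilon,\qquad
\int_M4v^2\,G'(v)^2=\frac{(1-2\epsilon)^2+(1+2\epsilon)^2}{2\epsilon}=\frac1\epsilon+4\epsilon .
\]
Together with \eqref{gradv}, this shows that $G(v)\in H^1(M)$. The Poincar\'e inequality \eqref{poincare} gives $\int_MG'(v)^2|\n v|^2\ge a^2/\epsilon$, and so
\[
\int_MG'(v)^2\,\big(4a^2v^2-|\n v|^2\big)\le4a^2\epsilon .
\]
The integrand is nonnegative, and $G'(v)^2\to\frac14v^{-3}$ almost everywhere as $\epsilon\to0$. By Fatou's lemma $|\n v|=2av$ almost everywhere. In view of \eqref{gradv}, this means that $D(b)=0$ almost everywhere.

Since $M$ has infinite volume and $V$ is finite, every set $\{b>t\}$ has positive volume. Hence $D$ vanishes at arbitrarily large values of $t$, and $\mu=0$. Thus $\Delta b=2a$, and $b$ is smooth by elliptic regularity.
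\end{proof}

We remark that the Riemannian result \cite[Theorem 2.1]{LW3} assumes $\Delta r\le f(r)$ for all distance functions, where $f(r)\to2a$ and $\int^\infty(f-2a)\,dr<\infty$. The integral condition is used there to control volume growth. By Theorem B and the first step of the proof of Theorem \ref{main}, it can be dropped: if $\lambda_1(M)\ge a^2$, the condition $f(r)\to2a$ alone forces the Busemann function of a finite volume end to have constant Laplacian.

\section{Infinite Volume Ends}

It remains to prove Theorem C. We begin with a Liouville property.

\begin{lemma}\label{liouville}
Under the hypotheses of Theorem C, a harmonic function $u$ with $w=|\n u|\in L^2(M)$ is constant.
\end{lemma}

\begin{proof}
In a unitary frame, the identity $d\,\partial\bar\partial u=0$ gives $\sum_j\n_ju_{i\bar j}=\n_i\sum_ju_{j\bar j}=0$. Hence
\[
P^2:=\sum_{i,j}|u_{i\bar j}|^2=\sum_{i,j}\n_j\big(u_{i\bar j}\,u_{\bar i}\big).
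\]
Multiplying by $\zeta_R^2$ and integrating by parts, we get $\|\zeta_RP\|^2\le CR^{-1}\|\zeta_RP\|\,\|w\|$, with $C$ depending only on $m$. Letting $R\to\infty$ shows that $P=0$. This means that the real Hessian $H$ of $u$, viewed as an endomorphism, anticommutes with $J$.

Where $w>0$, put $e=\n u/w$. Then $\n w=He$ and $|H|^2\ge|He|^2+|HJe|^2=2|\n w|^2$. The inequality $|H|^2\ge2|\n w|^2$ also holds almost everywhere on $\{w=0\}$, where $\n w$ vanishes almost everywhere. By the Bochner formula,
\[
\tfrac12\Delta(w^2)\ge2|\n w|^2-2(m+1)w^2 .
\]
Multiplying by $\zeta_R^2$ and integrating by parts again, we obtain
\[
\|\zeta_R\n w\|^2\le(m+1)\|w\|^2+R^{-1}\|w\|\,\|\zeta_R\n w\| .
\]
Letting $R\to\infty$ gives $w\in H^1(M)$ and $\|\n w\|^2\le(m+1)\|w\|^2$. Since $\lambda_1(M)>m+1$, inequality \eqref{poincare} forces $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $E_1$ and $E_2$ be distinct components of $M\setminus K$. Choose $\eta\in C_c^\infty(M)$ equal to $1$ near $K$, and set $\chi=1-\eta$ on $E_1$ and $\chi=0$ elsewhere. Then $\chi$ is smooth and $\n\chi$ has compact support.

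By \eqref{poincare}, $\|\n\phi\|$ is an equivalent Hilbert norm on $H^1(M)$. The Riesz representation theorem therefore gives $\psi\in H^1(M)$ with
\[
\int_M\la\n\psi,\n\phi\ra=\int_M\la\n\chi,\n\phi\ra\qquad\text{for all }\phi\in H^1(M).
\]
The function $\chi-\psi$ is harmonic and has square integrable gradient, so by Lemma \ref{liouville} it is a constant $c$. Thus $\chi-c\in L^2(M)$. Outside a compact set, $\chi-c$ equals $1-c$ on $E_1$ and $-c$ on $E_2$. These two numbers cannot both be zero, so $E_1$ or $E_2$ has finite volume.
\end{proof}

\begin{thebibliography}{LW3}

\bibitem[CC]{CC} Y.-W. L. Cho and Y.-J. Choi, \emph{Bottom of the spectrum of complete noncompact K\"ahler manifolds}, arXiv:2606.18740.

\bibitem[CS]{CS} C. Connell and H. M. Shah, \emph{Ledger defects, harmonic obstructions for 2-Stein models, and horospherical rigidity}, arXiv:2612.17994.

\bibitem[Go]{Go} W. M. Goldman, \emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

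\bibitem[Gr]{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[HLP]{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. II, Interscience, 1969.

\bibitem[L]{L} P. Li, \emph{On the structure of complete K\"ahler manifolds with nonnegative curvature near infinity}, Invent. Math. \textbf{99} (1990), 579--600.

\bibitem[LT]{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. \textbf{35} (1992), 359--383.

\bibitem[LW1]{LW1} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum}, J. Differential Geom. \textbf{58} (2001), 501--534.

\bibitem[LW2]{LW2} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. \textbf{69} (2005), 43--74.

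\bibitem[LW3]{LW3} P. Li and J. Wang, \emph{Connectedness at infinity of complete K\"ahler manifolds and locally symmetric spaces}, arXiv:math/0701865. Theorem numbers refer to this version. See also Amer. J. Math. \textbf{131} (2009), 771--817.

\bibitem[Ma]{Ma} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem[M]{M} O. Munteanu, \emph{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. \textbf{83} (2009), 163--187.

\end{thebibliography}

\end{document}
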